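# Optimal Data-Oblivious Convex Hulls in Every Fixed Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic data-oblivious algorithm that constructs the convex hull of $n$ points in general position in $\mathbf R^d$ in $O(n\log n+n^{\lfloor d/2\rfloor})$ time, for every fixed $d$. This is optimal even for algorithms that do not hide their memory accesses. Eppstein, Goodrich, and Tamassia proved the planar case and asked whether $O(n\log n)$ time suffices for three-dimensional hulls and for planar Delaunay triangulations. Our result answers both questions affirmatively, without cryptographic assumptions.

## 1 Introduction

Organizations that hold private spatial data may wish to compute with their pooled measurements without showing them to one another. Secure multi-party computation (SMC) permits this by evaluating a fixed sequence of operations on masked values. Standard geometric algorithms do not have this form, since the pointers they follow depend on the coordinates. We show that, for convex hulls, this dependence can be removed at no asymptotic cost.

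### 1.1 Data-Oblivious Algorithms

We use the black-box model of [15]. A memory cell holds a real number or a word of $\Theta(\log n)$ bits. A *black box* applies a constant number of arithmetic operations, comparisons, conditional moves, and standard word operations, including shifts, to a constant number of cells. A deterministic algorithm is *oblivious* if its sequence of black boxes and addresses depends only on $n$. Arrays therefore have public lengths and may contain blanks.

### 1.2 Problems of Interest

- *Convex hull:* given $n$ labeled points in $\mathbf R^d$, no $d+1$ on a hyperplane, list the facets of their convex hull.
- *Delaunay triangulation:* given $n$ labeled points in $\mathbf R^d$, no $d+2$ on a sphere or hyperplane, list their Delaunay simplices.

Each facet or simplex is reported as a tuple of labeled points, in arbitrary order, in an array padded with blanks. Throughout, $d$ is fixed and $k=\lfloor d/2\rfloor$.

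### 1.3 Related Prior Work

Chazelle [10] gave a deterministic non-oblivious hull algorithm with running time $O(n\log n+n^k)$. This matches the worst-case output size and the $\Omega(n\log n)$ bound for algebraic computation trees [6]. Eppstein, Goodrich, and Tamassia [15] achieved $O(n\log n)$ time obliviously for planar hulls and, with randomization, for planar all nearest neighbors. Thießen and Vahrenhold [23] later studied oblivious slope selection.

For $d\ge3$, the best oblivious hull bounds we know of come from general simulations. Running Chazelle's algorithm on the optimal oblivious RAM of Asharov *et al.* [4] takes $O(n\log^2n+n^k\log n)$ time and needs randomness and a cryptographic assumption. These two requirements remain if one simulates the reduction of Buchin and Mulzer [7] from planar Delaunay triangulation to sorting. Simulating the parallel algorithms of Amato, Goodrich, and Ramos [3] by sorting is deterministic, but loses at least a logarithmic factor.

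### 1.4 Our Results

We match Chazelle's bound obliviously and deterministically in every dimension (Theorems 4 and 12).

In three dimensions, we control the total size of the subproblems with planar separators, an idea used by Dehne *et al.* [13] and by Chan and Tsakalidis [9]. The additional work is to sample and search without an extra logarithm.

In higher dimensions, we reduce to tiny subproblems and then guess and verify their answers, adapting a strategy of Chan, Cheng, and Zheng [8]. The main new ingredient is a certificate for a convex hull whose tests can all be supplied with their arguments obliviously in $O(n^k)$ total time.

## 2 Some Combinatorial Tools

We use the following facts freely.

- Sorting takes $O(n\log n)$ oblivious time [1]. Hence $x$ lookups in a table of $y\ge2$ entries take $O((x+y)\log y)$ time, in batches of $y$. Also, a parallel algorithm of polylogarithmic depth can be simulated with polylogarithmic overhead in work.
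- Given equally many marked entries and marked positions in an array, Peserico's algorithm [21] moves the former onto the latter in linear oblivious time. The permutation depends only on the marks. Hence we can compact records, or sort them by a constant number of labels, in time linear in their total length.
- A polynomial-time algorithm can be made oblivious, still in polynomial time, by scanning its memory at every step.

### 2.1 Batched Searching

**Lemma 1.** *We can obliviously run $n$ constant-size queries through a binary decision tree of depth $D$, with constant-size nodes, in $O(nD+8^D)$ time.*

**Proof:** Pad $n$ to a multiple of $4^D$ and extend all leaves to depth $D$. After $j$ steps, the queries will form $4^j$ equal blocks, and those in any one block will occupy at most two nodes.

In a step, each block fetches its two nodes by scanning the tree and advances its queries. This gives four classes, possibly empty, of total size $4b$, say. As in Walker's alias method [24], form a new block from the smallest class, topped up to size $b$ from the largest. Three classes of total size $3b$ remain, and we repeat. Scans compute the quotas and label each query with its new block, and we sort by these four labels. The step takes $O(n+4^j2^D)$ time. ∎

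Dobkin and Lipton [14] construct, in polynomial time, a decision tree of depth $O(\log r)$ that locates a point in an arrangement of $r$ planes. So, for a small constant $\varepsilon>0$ and $r\le n^\varepsilon$, we can locate $n$ points obliviously in $O(n\log n)$ time.

### 2.2 Approximations and Nets

A *range* is a Boolean combination of at most $2d+2$ halfspaces. Blanks belong to no range. The next lemma is the standard halving construction [20].

**Lemma 2.** *From an array of $M$ points, we can obliviously select $r^{O(1)}$ equally weighted entries, in $Mr^{O(1)}$ time, whose weight in every range is within $M/r$ of the number of points in that range.*

**Proof:** Ranges induce $b^{O(1)}$ subsets on $b$ entries. By conditional expectations, we can keep one entry from each of $b/2$ pairs and double its weight, in polynomial time, with relative error $O(b^{-1/3})$.

Pad $M$ to a power of two. In round $j$, halve consecutive blocks of length $\Theta((rj^2)^3)$. Once the array is shorter than a block, halve it as a whole until its length is $O(r^3)$. With suitable constants, the errors sum to at most $M/r$. The time is $\sum_jM2^{-j}(rj)^{O(1)}$. ∎

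To obtain larger nets quickly, we sample from a recursive partition, as Matoušek [18] does.

**Lemma 3.** *For some $\varepsilon>0$, given at most $n$ points in general position in $\mathbf R^3$ and $2\le r\le n^\varepsilon$, we can obliviously find a subset $R$ of size $O(r\log r)$ in $O(n\log n)$ time such that every open halfspace missing $R$ contains $O(n/r)$ points.*

**Proof:** Say that a plane *cuts* a block of the array unless the block is entirely blank or consists entirely of points strictly on one side of the plane. We first split a block of large length $b$, in $O(b)$ time, into 64 equal blocks of which every plane cuts at most 63.

If most entries are blank, compaction suffices. Otherwise there are $b'\ge b/2$ points. Take a constant-size approximation with error $b/1000$. There are three planes whose open octants each contain at most an eighth of this sample [25]. They can be moved to pass through sample triples, so we can find them by exhaustive search.

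Each open octant contains at most $b'/8+b/800$ points of the block, and at most nine points lie on the planes. Hence each open octant contains at least $b/32$ points. After sorting by octant, each octant therefore fills one of the 64 blocks. Every plane misses an open octant, so the split is as required.

Pad the array and split recursively to depth $D=O(\log r)$, where $(63/64)^D\le1/r$. This takes $O(nD)$ time, and the final blocks cut by any plane hold at most $n/r$ entries. An open halfspace with more than $2n/r$ points thus contains the first entries of more than $64^D/r$ blocks. A greedy hitting set for these halfspaces, chosen among the first entries, has size $O(r\log r)$ and takes $r^{O(1)}$ time. ∎

## 3 Oblivious Convex Hulls in Three Dimensions

### 3.1 Background

The following notation applies in every dimension. Let $H$ be the input and $B$ its first $d+1$ points. Move the centroid of $B$ to the origin. Every subproblem will begin with $B$.

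Regard $h\in H$ as the halfspace $\langle h,x\rangle\le1$. A point $x$ *violates* $h$ if $\langle h,x\rangle>1$. No point lies on more than $d$ of the bounding hyperplanes. For $B\subseteq L\subseteq H$, the intersection $P(L)$ of the halfspaces in $L$ is a simple polytope inside the simplex $P(B)$. Its $O(|L|^k)$ vertices correspond to the facets of the hull of $L$. Our task is thus to list the vertices of $P(H)$.

The *conflict list* of a point or set $S$ is
$$K(S)=\{h\in H:\langle h,x\rangle\ge1\text{ for some }x\in S\}.$$
Note that $K(\operatorname{conv}S)=K(S)$. Also, if $B\cup K(S)\subseteq L$, then $P(L)$ and $P(H)$ have the same vertices in $S$.

### 3.2 Our Three-Dimensional Method

Let $r=n^\varepsilon$ for a sufficiently small constant $\varepsilon>0$.

1. Find $R$ by Lemma 3 and add $B$. Each vertex of $P(R)$ has $O(n/r)$ conflicts. Triangulate the faces of $P(R)$ without adding vertices.
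2. Divide the triangles into groups of at most $\sqrt r$, with $O(|R|/r^{1/4})$ edges between different groups. This uses the fact that deleting $O(N/\sqrt g)$ nodes from an $N$-node planar graph leaves components of size at most $g$ [17]. We apply it to the cubic dual graph and make each deleted node a group.
3. Form each group's conflict list, which has size $O(n/\sqrt r)$.
4. Pack whole lists greedily into bins of length $m=\lceil n/r^{1/4}\rceil$, each beginning with $B$. Blank out repetitions within a bin, and solve each bin recursively.
5. Keep a vertex found in a bin if it lies in a tetrahedron spanned by the origin and a triangle whose group is in that bin. Remove duplicates and compact.

The tetrahedra cover $P(R)\supseteq P(H)$, and each has the same conflict list as its triangle. So the output is correct.

Call a vertex *shared* if it belongs to several groups. There are $O(|R|/r^{1/4})$ incidences between groups and shared vertices, since each can be charged to an incident edge between groups.

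The vertices in conflict with a given $h$ induce a connected subgraph of $P(R)$, because each has a monotone path to the face maximizing $\langle h,\cdot\rangle$. So if $h$ is in several lists, it conflicts with a shared vertex of each of those groups. The total length of the lists is therefore at most
$$n+O(|R|/r^{1/4})\cdot O(n/r)=n\bigl(1+O(r^{-1/5})\bigr),$$
and a public number $(1+O(r^{-1/5}))\,n/m$ of bins suffices.

All computations on $P(R)$ take $r^{O(1)}=O(n)$ time. The lists containing $h$ are determined by the location of $h$ among the planes $\{y:\langle y,v\rangle=1\}$, for $v$ a vertex of $P(R)$. Thus Step 3 needs one application of Lemma 1, followed by a constant number of sorts and scans to create and place the copies. Step 5 is done likewise, using the planes that bound the tetrahedra. Hence
$$T(n)\le\bigl(1+O(n^{-\varepsilon/5})\bigr)\frac nm\,T(m)+O(n\log n).$$
Along the recursion, the leading factors have bounded product and the logarithms decrease geometrically. This proves the following.

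**Theorem 4.** *The convex hull of $n$ points in general position in $\mathbf R^3$ can be constructed by a deterministic oblivious algorithm in $O(n\log n)$ time.*

## 4 Dividing a Higher-Dimensional Problem

From now on $d\ge4$, so $k\ge2$.

### 4.1 Background

We use three published results.

- *Shallow cuttings* [19]. Given at most $M$ of our halfspaces and $r,q\ge1$, there are $O(r^kq^{d-k})$ simplices with disjoint interiors that cover all points violating at most $qM/r$ of them. Each interior is crossed by at most $M/r$ bounding hyperplanes. The simplices can be found in deterministic polynomial time. We clip them to $P(B)$ and retriangulate, and consider only points of $P(B)$.
- *Set balancing* [16]. Given $N\ge2$ sets of size at most $s$, a deterministic parallel algorithm of near-linear work and polylogarithmic depth finds a two-coloring with discrepancy $O(\sqrt{s\log N})$.
- *Small sample spaces* [2]. There is an explicit multiset of $(2^j\eta^{-1}\log N)^{O(1)}$ strings of $N$ bits in which any $j$ bits are within statistical distance $\eta$ of uniform.

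**Lemma 5.** *If $M/r\ge2d(d+1)$, such a shallow cutting can be found obliviously in $M(rq)^{O(1)}$ time, with at most $M/r$ hyperplanes meeting each closed simplex.*

**Proof:** Violation by a point and crossing of a simplex both define ranges. Take an approximation with error $M/(4r)$. Construct a cutting for it that covers violated weight $(q+1)M/r$ and has crossing weight at most $M/(4r)$. Each interior is then crossed by at most $M/(2r)$ original hyperplanes. At most $d(d+1)$ others pass through its corners. ∎

We also use a triangulation $\Gamma(R)$ of $P(R)$, following Chazelle [10]. Order the vertices by $|K(v)|$. For each flag of faces $f_0\subset\dots\subset f_d$, take the first vertex of every $f_i$. The flags that yield $d+1$ distinct vertices give the *cells* of a face-to-face triangulation, the pulling triangulation. Charge each cell $\sigma$ to the vertex $v=f_0$ of its flag. A vertex is charged at most $d!$ times, and
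$$|K(\sigma)|\le(d+1)|K(v)|.\tag{1}$$

### 4.2 Our Division Method

**Lemma 6.** *For some constant $c$ and $m=\Theta(\log^cn)$, we can obliviously compute $O((n/m)^k)$ pairs $(\Delta,L)$ in $O(n^k)$ time. The regions $\Delta$ are constant-complexity polytopes with disjoint interiors that cover $P(H)$. The lists satisfy $B\cup K(\Delta)\subseteq L\subseteq H$ and $|L|=O(m)$.*

**Proof:** Let $m$ be a power of two and let $\lambda=Cm\log n$, for a large constant $C$. Below, "polylog" denotes a power of $\log n$ whose exponent does not depend on $c$.

*Step 1: a cover with too many regions.* We build a tree. Each node has a region, a list $U$ of halfspaces violated throughout the region, and a list $X$ containing its other conflicts. The root has region $P(B)$, with $U=\emptyset$ and $X=H$. At depth $i$ we maintain $|X|\le M_i$, where $M_0=n$ and $M_{i+1}=\max(m,M_i^{1-\varepsilon})$. We stop at $M_i=m$.

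To expand a node, apply Lemma 5 to $X$ with $r=M_i/M_{i+1}$ and $q=\max(1,\lambda/M_{i+1})$. Each simplex gives a child, whose region is stored as the intersection of the simplices on its path. Compute the child's lists by scanning those of the parent, and discard the child if $|U|>\lambda$. The leaves then cover every point that violates at most $\lambda$ halfspaces.

There are $O(\log\log n)$ levels. For large $c$, we have $q=1$ except on the last two, where $q=O(\log n)$. So depth $i$ has at most $(n/M_i)^k\,\mathrm{polylog}$ nodes. For small $\varepsilon$, each takes $M_i^{3/2}\,\mathrm{polylog}$ time, giving $n^km^{-1/2}\,\mathrm{polylog}$ in all.

*Step 2: thinning.* Let $\mathcal S$ consist of the lists $U$ and $X$ of all leaves, together with a partition of $H$ into $O(n/\lambda)$ sets of size at most $\lambda$. Starting with $A_0=H$, balance $\mathcal S$ on $A_i$ and let $A_{i+1}$ be one color class. The errors $e_i=\max_{S\in\mathcal S}\bigl||S\cap A_i|-2^{-i}|S|\bigr|$ satisfy
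$$e_{i+1}\le e_i/2+O\Bigl(\sqrt{(2^{-i}\lambda+e_i)\log n}\Bigr).$$
By induction, $e_i=O(\sqrt{2^{-i}\lambda\log n})$ for $2^i\le m$, with a constant independent of $C$. In particular, $|A_i|=O(n/2^i)$.

Put $R_0=B\cup A_{\log m}$. For large $C$, it meets every leaf list $U$ of size at least $\lambda/2$. It follows that no point of $P(R_0)$ violates more than $\lambda$ halfspaces. Otherwise, moving toward the origin would give a point of $P(R_0)$ that violates between $\lambda-d$ and $\lambda$. Its leaf would have $|U|\ge\lambda-d-m\ge\lambda/2$, so it would violate a member of $R_0$. Thus the leaves cover $P(R_0)$.

Let $p=\Theta(\log^{-3}n)$ be a power of $1/2$, and put $A=A_{\log(mp)}$. The error for $A$ is $O(\log^{2.5}n)\le1/p$. If $x\in P(R_0)$ violates $\ell(x)$ members of $A$, then the lists of its leaf show that
$$\ell(x)=O(\log^4n),\qquad |K(x)|\le m\,(2+p\,\ell(x)).\tag{2}$$

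*Step 3: a sample with no logarithmic loss.* Form $R$ by adding each member of $A\setminus R_0$ to $R_0$ with probability $p$. Consider the points $v\in P(R_0)$ that lie on $d$ hyperplanes of $A\cup B$. Let $a(v)$ count those defining hyperplanes that are not in $R_0$. For $\tau\ge1$,
$$\sum_{v:\ p\ell(v)\le\tau}p^{a(v)}=O\bigl(\tau^d(n/m)^k\bigr).\tag{3}$$
This is the Clarkson–Shor argument [12]. Sampling independently at rate $p/\tau$ makes each such $v$ a vertex with probability at least $(p/\tau)^{a(v)}/4$, while the expected number of vertices is $O((n/m)^k)$.

Put $\kappa=d+k+1$. For $v$ to be a vertex of $P(R)$, its defining hyperplanes must be present and none of the $\ell(v)$ violated halfspaces may be chosen. When $p\ell(v)\ge1$, the number of these chosen has $2\kappa$-th central moment $O((p\ell(v))^\kappa)$. Hence
$$\Pr[v\text{ is a vertex of }P(R)]=O\bigl(p^{a(v)}(1+p\ell(v))^{-\kappa}\bigr).\tag{4}$$

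The moment, multiplied by the indicator that the defining hyperplanes are present, expands into $\ell(v)^{2\kappa}\le\mathrm{polylog}$ bounded terms. Each depends on $O(\log\log n)$ random bits. So (4) remains true in a small sample space with $\eta=1/\mathrm{polylog}$, which has only polylog strings. Summing (2)–(4) over $\tau=1,2,4,\dots$ shows that one of these strings gives
$$\sum_{v\text{ vertex of }P(R)}(1+|K(v)|/m)^k=O((n/m)^k).\tag{5}$$

We try every string and keep the best. The lists of a leaf contain only $O(\log^4n)$ members of $A\cup B$. Brute force therefore finds the vertices of $P(R)$ in that leaf, with their conflict lists, in $m\,\mathrm{polylog}$ time. Sorting removes duplicates.

*Step 4: equalizing the lists.* Construct $\Gamma(R)$ and its conflict lists by sorting, naming each face by its defining hyperplanes. We refine the cells as Chazelle and Friedman [11] do. Apply Lemma 5 to $K(\sigma)$ with $r=\lceil|K(\sigma)|/m\rceil$, $M=rm$, and $q=1$. To hide $r$, try all its $O(\log n)$ possible values.

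Intersect each resulting simplex with $\sigma$ to get a region $\Delta$. Discard it if some member of $K(\sigma)$ is violated throughout the simplex. Otherwise let $L$ consist of $B$ and the members of $K(\sigma)$ whose hyperplanes meet the simplex. By (1) and (5), there are $O((n/m)^k)$ regions, and we compact to that length.

Steps 2–4 take $(n/m)^km\,\mathrm{polylog}$ time. For large $c$, the total is $O(n^k)$. ∎

To combine the answers, keep a vertex $v$ of $P(L)$ exactly when
$$(1-\delta)v+(\delta^2,\dots,\delta^{d+1})\in\Delta\quad\text{for all sufficiently small }\delta>0.$$
This constant-time test implies $v\in\Delta$, so a kept vertex is a vertex of $P(H)$. Conversely, for a vertex of $P(H)$, the perturbed point is interior to $P(H)$ and avoids all region boundaries. So every vertex is kept exactly once.

## 5 Certificates for Convex Hulls

### 5.1 Tests and Hints

Iterating Lemma 6 gives time $n^k2^{O(\log^*n)}$. To remove the extra factor, we first solve the problem with the help of a *hint*, a hidden string that controls data movement.

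A *vertex of the list $L$* is a point of $P(B)$ on $d$ hyperplanes of $L$. These $d$ members are its *name*. A *dual vertex* is the unique solution $y$ of $d$ equations, each of the form $\langle y,x\rangle=1$ for a named vertex $x$, or $y_i=\pm\|h\|_\infty$ for some $h\in H$. A *test* asserts that the points it names are well defined and that one of the following holds:

- a vertex $x$ satisfies $\langle y,x\rangle\le1$, where $y$ is an input point or a dual vertex;
- a vertex lies in the convex hull of at most $d+1$ vertices;
- an input point lies in the convex hull of at most $d+1$ dual vertices.

A test is a constant-degree predicate of $O(1)$ input points. It is *drawn from* any list containing those points. A *certificate* for $H$ is a set of tests passed by $H$, together with the index tuples of its facets, such that every input passing these tests has exactly these facets.

It is enough for the tests to imply that each claimed vertex of $P(H)$ is well defined and satisfies every halfspace. The claimed facets are then true facets. Each of their ridges lies in two claimed facets, so by connectivity none is missing.

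Fetching arguments directly from $H$ would cost $O(\log n)$ per test. We instead fetch them through successively shorter lists.

**Lemma 7.** *Let $\mathcal F_0=\{H\},\mathcal F_1,\dots$ be a finite sequence of families. Suppose that $\mathcal F_l$ has at most $N_l$ lists of length at most $a_l$, each contained in a list of $\mathcal F_{l-1}$. An oblivious program depending only on the numbers $N_l$ and $a_l$ can, given a suitable hint, produce all the lists in time*
$$O\Bigl(\sum_l(N_la_l+N_{l+1}a_{l+1})\log a_l\Bigr).$$

**Proof:** We may assume $a_{l+1}\le a_l$. Working from the last family back, duplicate lists so that each copy is responsible for at most $\lceil2N_{l+1}/N_l\rceil$ copies in the next family. Inductively, family $l$ needs at most $2N_l$ copies. In the program, each copy produces that many lists by table lookup, and we then compact to $2N_{l+1}$ lists. The hint supplies all lookup indices and compaction marks. ∎

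The rest of this section is an existence proof. The objects we choose need not be found efficiently.

### 5.2 Patches and Clusters

Let $B\subseteq L$. A point $x\in P(B)$ lies in the polytope defined by the members of $L$ that it satisfies. So it is a convex combination of at most $d+1$ vertices of the list $L$ that also satisfy those members. We call replacing $x$ by these vertices *snapping* $x$ to $L$.

A *patch* of $L$ is a set $\pi$ of $O(1)$ vertices of the list $L$, with a *sublist* of $L$ that contains $B\cup(L\cap K(\pi))$.

**Lemma 8.** *If $|L|\le M$ and $a\ge1$, there are $O(1+(M/a)^k)$ patches, with sublists of size $O(a)$, whose convex hulls cover $P(L)$. Moreover, $O(M^k/a^{k-1})$ tests drawn from $L$ imply that each patch satisfies all members of $L$ outside its sublist.*

**Proof:** Use the scales $\alpha=a(d+2)^i$ for $i\ge0$. At the first scale with $\alpha\ge M$, take one patch, consisting of the corners of $P(B)$, with sublist $L$.

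At each smaller scale, take a shallow cutting with $r=M/\alpha$ and $q=1$. Keep the simplices that contain a point violating at most $\alpha$ members of $L$. Their corners violate at most $2\alpha+d\le(d+2)\alpha$ members. Snapping the corners of each simplex gives a patch with a sublist of size $O(\alpha)$.

Each point of this patch lies in the hull of a patch at the next scale. Test that containment, and test the point against those members of the latter patch's sublist that it satisfies. The implication follows by induction. The number of tests is $\sum_\alpha O((M/\alpha)^k\alpha)=O(M^k/a^{k-1})$. ∎

A *tuple* $T$ is an ordered $k$-tuple of distinct members of $H$. Its *flat* and its *wedge* are
$$F_T=\{x:\langle h,x\rangle=1\text{ for all }h\in T\},\qquad W_T=\{x:\langle h,x\rangle\ge1\text{ for all }h\in T\}.$$

**Lemma 9.** *Let $\sigma$ be a simplex with $|K(\sigma)|\le M$, let $\mathcal T$ be a set of tuples whose flats meet $\sigma$, and let $1\le t\le M$. Say that two members of $\mathcal T$ are one hop apart if their wedges meet in $\sigma$. We can choose $O(t^k)$ pivots in $\mathcal T$, discard $O(M^k/t)$ tuples, and divide the rest into $O(t^{k-1})$ clusters so that:*

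1. *for each clustered $T$, the set $F_T\cap\sigma$ lies in the convex hull of the sets $F_{T'}\cap\sigma$, over pivots $T'$ within $k$ hops of $T$;*
2. *any two tuples in a cluster are within $2k+1$ hops.*

*Discarded tuples may serve as pivots and as intermediate hops.*

**Proof:** Fix a position $i$ and a choice $S$ of the other $k-1$ entries. The hyperplanes of $S$ intersect $\sigma$ in a polytope $Q$ of constant complexity. We define *$i$-tracks*, which are sequences of members of $\mathcal T$ extending $S$.

- A vertex of $Q$ has a track containing the tuples whose $i$-th hyperplane passes through it.
- A directed edge of $Q$ has a track containing the tuples whose $i$-th hyperplane crosses the interior of the edge, with the head on the violating side. These are ordered by crossing point.

Ties are ordered arbitrarily. There are $O(M^{k-1})$ tracks, and any two tuples on a track are one hop apart, since their wedges share the vertex or head. For each $i$, a tuple $T$ lies on at least one and at most $O(1)$ $i$-tracks, and $F_T\cap\sigma$ is the convex hull of its points on them.

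Choose independent samples $Z_1,\dots,Z_k$ of $K(\sigma)$ at rate $p=t/M$. Put a token on each tuple. In round $i=1,\dots,k$, replace each token by copies, one for each direction along each $i$-track through its tuple. A copy moves to the nearest tuple in its direction, possibly the current one, whose $i$-th entry is in $Z_i$. If there is none, the copy is *lost*.

Suppose each tuple has at most $\beta$ tokens in expectation before round $i$. These counts are independent of $Z_i$, and the tuples on an $i$-track have distinct $i$-th entries. From one track and direction, a tuple therefore receives at most $\beta\sum_{u\ge0}p(1-p)^u=\beta$ tokens in expectation. A track loses at most $2\beta\sum_{u\ge1}(1-p)^u\le2\beta/p$. So $\beta$ stays bounded over the $k$ rounds, and the expected number of lost copies is $O(M^k/t)$.

Discard a tuple if any descendant of its token is lost. The pivots are the members of $\mathcal T\cap(Z_1\times\dots\times Z_k)$, of which there are at most $t^k$ in expectation. Each round replaces a point on a track by two points that enclose it, so property 1 follows by induction.

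Assign each remaining tuple to a $k$-track through one of its pivots, and let the tuples assigned to one track be a cluster. This gives property 2. Such a track has $S\in Z_1\times\dots\times Z_{k-1}$, so there are $O(t^{k-1})$ of them in expectation. By Markov's inequality, some outcome meets all three bounds. ∎

### 5.3 A Hierarchy of Lists

Let $t_j=2^{j/4}$ and $m_j=2^{t_j^2}$, so that $m_{j+1}=m_j^{\sqrt2}$. We use levels $j=1,\dots,J$, where $J$ is the largest index with $m_J\le n$. **At level $j$, the notation $\tilde O$ hides only factors polynomial in $j$.**

Choose nested random samples $R_1\supseteq\dots\supseteq R_J\supseteq B$, where $R_j$ has rate $p=1/m_j$. For a vertex $v$ of the list $H$, let $\ell(v)$ now count the members of $H$ it violates, and let $a(v)$ count its defining hyperplanes outside $B$. Since $(1-p)e^{p/2}\le1-p/2$,
$$\mathbf E\sum_{v\text{ vertex of }P(R_j)}e^{p\ell(v)/2}\le2^d\sum_v(p/2)^{a(v)}(1-p/2)^{\ell(v)}=O((n/m_j)^k).$$
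The last sum is the expected number of vertices for a sample of rate $p/2$. By Markov's inequality, we can fix samples for which every level $j$ exceeds this bound by a factor of at most $2j^2$.

Let $\Gamma_j=\Gamma(R_j)$. Call a cell *heavy* if $|K(\sigma)|>Cjm_j$, for a large constant $C$, and *light* otherwise. By (1) and $|K(v)|=\ell(v)+d$,
$$|\Gamma_j|=\tilde O((n/m_j)^k),\quad\sum_{\sigma\in\Gamma_j}|K(\sigma)|^k=\tilde O(n^k),\quad\sum_{\sigma\text{ heavy}}|K(\sigma)|^k=\tilde O(n^k/t_j).\tag{6}$$

We define sets of *good* tuples $G_{J+1}\supseteq\dots\supseteq G_1$, where $G_{J+1}$ contains all tuples. For $j=J,\dots,1$:

1. Call $T\in G_{j+1}$ *eligible* at level $j$ if $W_T$ meets at most $t_j$ cells of $\Gamma_j$, all of them light.
2. In each light cell, apply Lemma 9 with $t=t_j$ to the eligible tuples whose flats meet the cell.
3. Let $G_j$ consist of the eligible tuples that are discarded in no cell.

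If $W_T$ meets $\sigma$, then $T\subseteq K(\sigma)$. Hence (6) and Lemma 9 give
$$|G_{j+1}\setminus G_j|=\tilde O(n^k/t_j).\tag{7}$$
Level $j$ has $\tilde O(t_j^{k-1}(n/m_j)^k)$ clusters. A tuple of $G_j$ belongs to a cluster in every cell of $\Gamma_j$ that its flat meets.

The *anchors* of a level-$j$ cluster $\mathcal C$ are the vertices of the polytopes $F_{T'}\cap P(R_j)$, where $T'$ ranges over the pivots within $k$ hops of members of $\mathcal C$. Anchors are vertices of the list $H$. Each such polytope meets at most $t_j$ cells, all light, and has $O(1)$ vertices in each. So $\mathcal C$ has $O(t_j^{k+1})$ anchors, and the list
$$\Lambda(\mathcal C)=B\cup K(\text{anchors of }\mathcal C)$$
has size $\tilde O(t_j^{k+1}m_j)$. If $\mathcal C$ belongs to the cell $\sigma$ and $T\in\mathcal C$, then Lemma 9 places $F_T\cap\sigma$ in the convex hull of the anchors.

At level $J+1$, reset $m_{J+1}=n$. Use the single cell $P(B)$ and a single cluster of all tuples, with the corners of $P(B)$ as anchors and $\Lambda=H$.

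A member of a level-$j$ cluster lies in $G_{j+1}$, and its flat meets a cell of level $j+1$. It therefore belongs to a cluster at that level. Choose one such cluster as the *parent*. The *long list* of $\mathcal C$ is the union of $\Lambda$ over $\mathcal C$ and its descendants. Thus each long list is contained in that of the parent.

**Lemma 10.** *A long list at level $j$ has size at most $m_j2^{O(jt_j)}$. Padded to this size, the long lists at level $j$ have total length $O(n^k/\sqrt{m_j})$.*

**Proof:** The first claim is trivial for $j=J+1$, so let $j\le J$ and fix $T\in\mathcal C$. A member of the long list outside $B$ conflicts with an anchor of a descendant, and this anchor lies on the flat of a pivot $T'$.

Each cluster shares a tuple with its parent. So Lemma 9 joins $T'$ to $T$ by $O(j)$ hops, made at levels at most $j$. Every tuple on this path is eligible at level $j$, since eligibility at a lower level implies membership in $G_j$. Consecutive wedges meet inside $P(R_j)$, since the samples are nested.

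For each tuple on the path, the intersection of its wedge with $P(R_j)$ is convex. The at most $t_j$ closed cells meeting it are therefore connected in the dual graph of $\Gamma_j$. Hence the anchor lies in a light cell within distance $O(jt_j)$ of the cell of $\mathcal C$. The dual graph has degree at most $d+1$, which proves the first claim. The second follows from $jt_j=o(\log m_j)$ and $k\ge2$. ∎

### 5.4 Choosing the Tests

We first certify that every anchor $u$ satisfies all halfspaces outside $K(u)$, working down from level $J$. An anchor $u$ of level $j-1$ lies on the flat of a tuple in $G_j$ and in some cell of level $j$. So it lies in the hull of the anchors of a level-$j$ cluster $\mathcal C$. Test this containment, and test $u$ against $\Lambda(\mathcal C)\setminus K(u)$. The desired implication follows by induction, starting from the root, where $\Lambda=H$.

Since $K(u)\subseteq\Lambda(\mathcal C)$, these tests are drawn from $\Lambda(\mathcal C)$. Since $m_j\le m_{j-1}^{\sqrt2}$, their number at level $j$ is at most
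$$(n/m_{j-1})^k\,m_j\,t_j^{O(1)}=O(n^k/t_j^3).$$

Now consider a vertex $v$ of $P(H)$. With respect to a fixed generic linear function, at least $d-k$ of its edges go up, or at least $d-k$ go down. So $v$ is the lowest or highest point of a face $F_T\cap P(H)$, as in Seidel's proof of the upper bound theorem [22]. Charge $v$ to such a tuple $T$. Each tuple is charged at most twice.

The *rank* of $v$ is the least $j$ with $T\in G_j$. Assign $v$ to the level-$j$ cluster of $T$ in a cell containing $v$. By (7), there are $\tilde O(n^k/t_j)$ vertices of rank $j$; for $j=1$ this is trivial.

Fix $j$ and put
$$t=t_j,\qquad\gamma=\frac1{2d+2},\qquad b=t^{k+2},\qquad a=t^{1+\gamma}.$$
Note that $a\le b=O(m_j)$. For each level-$j$ cluster $\mathcal C$, with cell $\sigma$, we certify the assigned vertices as follows.

1. Test that each vertex is in the hull of the anchors. This accounts for the halfspaces outside $\Lambda(\mathcal C)$.
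2. Snap the corners of $\sigma$ to $\Lambda(\mathcal C)$. Test the snapped points against $\Lambda(\mathcal C)\setminus K(\sigma)$, and test that each vertex is in their hull. Only $L=B\cup(\Lambda(\mathcal C)\cap K(\sigma))$ remains, and $|L|=\tilde O(m_j)$.
3. Apply Lemma 8 to $L$ with parameter $b$. Assign each vertex to a patch whose hull contains it, and test that containment.
4. Repeat Step 3 on each resulting sublist, with parameter $a$.
5. Split the vertices of each final patch into as few batches of size at most $\lceil t^{2\gamma}\rceil$ as possible. Take the smallest origin-centered cube containing the patch's sublist, viewed as points. For each batch, intersect the cube with the halfspaces $\{y:\langle y,v\rangle\le1\}$, for $v$ in the batch. Test every vertex of this polytope against the whole batch. Test that each member of the sublist is in the hull of these dual vertices.

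These tests imply that every assigned vertex satisfies all of $H$. So we have a certificate.

For each patch of Step 3, form a *short list*. It contains the patch's sublist and the names of its points, of the snapped points of Step 2, and of the anchors of $\mathcal C$. It has size $O(b)$ and is contained in $\Lambda(\mathcal C)$. It also contains the name of each vertex $v$ assigned to the patch $\pi$, because $K(v)\subseteq L\cap K(\pi)$.

The total length of the short lists, and the number of tests that Lemma 8 requires in Step 3, are both
$$\tilde O\bigl(t^{k-1}(n/b)^k\,b\bigr)=\tilde O(n^k/t^3).$$
Testing the snapped points in Step 2 takes $(n/m_j)^km_jt^{O(1)}=O(n^k/t^3)$ tests. We draw these two groups of tests, and those certifying anchors, from the long lists.

All other tests, and the output facets, are drawn from short lists. We count them as follows.

- The facets and their containment tests number $\tilde O(n^k/t)$.
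- Step 4 creates $\tilde O(t^{k-1}(n/a)^k)=\tilde O(n^k/t^{1+k\gamma})$ patches, for which Lemma 8 requires $\tilde O(n^k/t^\gamma)$ tests.
- Step 5 consequently has $\tilde O(n^k/t^{1+2\gamma})$ batches. Each needs $O(t^{2\gamma(d+1)}+a)=O(a)$ tests, for a total of $\tilde O(n^k/t^\gamma)$.

For each $j$, apply Lemma 7 to two chains, treating the arguments of a test or facet as a list of constant length. Both chains descend through the long lists of levels $J+1,\dots,j$. The first ends with the tests drawn from long lists. The second continues through the short lists to the remaining tests and the facets.

The lookup overhead is $O(t_i^2)$ for a long list of level $i$, and $O(\log b)=O(j)$ for a short list. By Lemma 10, the time for rank $j$ is
$$\sum_{i\ge j}O\Bigl(\frac{n^kt_i^2}{\sqrt{m_i}}\Bigr)+\tilde O\Bigl(\frac{n^k}{t_j^3}\Bigr)t_j^2+\tilde O\Bigl(\frac{n^k}{t_j^\gamma}\Bigr)=O\bigl(n^k\,j^{O(1)}2^{-\gamma j/4}\bigr).$$
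The sum over $j$ is $O(n^k)$, and all the size bounds depend only on $n$. Thus we have the following.

**Lemma 11.** *There is an oblivious program with running time $O(n^k)$ such that, for every input of at most $n$ points, some hint makes it evaluate a certificate for that input and list the certified facets.*

We let the hint also specify the positions of the blanks, which the program checks. The program *accepts* if this check and all its tests succeed.

## 6 Oblivious Convex Hulls in Higher Dimensions

It remains to find the hints. Three applications of Lemma 6 produce, in $O(n^k)$ time, $O((n/s)^k)$ instances of size $s=(\log\log\log n)^{\Theta(1)}$. We solve each in $O(s^k)$ time.

The *type* of an input consists of its pattern of blanks and the outcomes of all possible tests on it. The type determines the facets and which certificates the input passes. For size $s$, the test outcomes depend on the signs of $s^{O(1)}$ bounded-degree polynomials in $ds$ variables. So there are $s^{O(s)}$ realizable types, and they can be listed in $2^{s^{O(1)}}$ time [5]. Within the same bound, exhaustive search finds a hint as in Lemma 11 for every type of size at most $s$. We check that a hint describes a certificate by going through all the types.

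Number the entries of an instance from $1$ to $s$ and proceed as follows.

1. Apply Lemma 6 once more. This gives $N=O((s/\mu)^k)$ subproblems of size $\mu=\log^{O(1)}s$. Record which entries belong to which subproblem.
2. For two types of the whole instance, their *disagreement set* consists of the subproblems on which they induce different types. Choose a set of subproblems that hits every disagreement set of size greater than $N/\sqrt s$. There are $s^{O(s)}$ disagreement sets, so the greedy method chooses $O(s^{3/2}\log s)$ subproblems. The choice depends only on the record from Step 1.
3. Compact the chosen subproblems and compute their types by brute force.
4. Select any realizable type of the whole instance that agrees with these results. Run the program of Lemma 11 on each subproblem, using the hint for its predicted type.
5. Compact the subproblems whose programs reject, and solve them by brute force. Combine the answers as in Section 4.

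Every hint used describes a certificate, so an accepted answer is correct even if the predicted type is wrong. A correct prediction is always accepted. By Step 2, at most $N/\sqrt s$ predictions are wrong, so Step 5 can compact to this public length. The brute-force work is $(s^{3/2}\log s+N/\sqrt s)\,\mu^{O(1)}=O(s^k)$. The remaining work is $O(s^k+N\mu^k)=O(s^k)$.

The selections in Steps 2 and 4, including all the hints, are fixed functions from $s^{O(1)}$ bits to $s^{O(1)}$ bits. We tabulate them once, independently of the input. The tables occupy $2^{s^{O(1)}}=o(\log n)$ bits and so fit in one word. A table lookup, or the extraction of one field of a hint, is thus a shift and a mask, with no data-dependent address.

Together with Theorem 4 and the planar algorithm of [15], this gives our main result.

**Theorem 12.** *For every fixed $d\ge2$, the convex hull of $n$ points in general position in $\mathbf R^d$ can be constructed by a deterministic oblivious algorithm in $O(n\log n+n^{\lfloor d/2\rfloor})$ time.*

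Delaunay simplices are the lower facets of the hull of the points lifted to a paraboloid. In the plane, sorting the Delaunay edges by endpoint then gives each point's nearest neighbor.

**Corollary 13.** *The Delaunay triangulation of $n$ points in general position in $\mathbf R^d$ can be constructed deterministically and obliviously in $O(n\log n+n^{\lceil d/2\rceil})$ time. In the plane, all nearest neighbors can be found within the same $O(n\log n)$ bound.*

Evaluating each black box by an SMC protocol, as in [15], gives the following.

**Corollary 14.** *Two parties holding $n$ points in total, in general position in $\mathbf R^d$, can securely compute a masked list of the facets of their joint convex hull with $O(n\log n+n^{\lfloor d/2\rfloor})$ black-box evaluations.*

The order of this list depends on the input, so it should be sorted before it is unmasked. For $d\le3$, the sort fits within the bound. In every dimension, quantities such as the volume need only a scan of the masked list.

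## 7 Conclusion

Convex hulls and Delaunay triangulations have the same worst-case complexity for oblivious algorithms as for unrestricted ones, in every fixed dimension. Our constants are very large, and several questions remain:

- Can the bound for $d\ge4$ be achieved without tabulating tiny instances?
- For $d\ge4$, can the facets be listed in $O(n^{\lfloor d/2\rfloor})$ oblivious time in an order that depends only on the hull?
- Is there an $O(n\log n)$-time oblivious algorithm in three dimensions with constants small enough for practical protocols?
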